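\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[text={5.5in, 8.5in}, centering]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{main}{Main result}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[A short proof of exponential convergence]{A short proof of exponential convergence for random Hamilton-Jacobi equations}
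\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iturriaga, Khanin and Zhang proved that solutions of a randomly kicked Hamilton-Jacobi equation on $\T^d$ approach the stationary solution at an exponential rate. We give a short, self-contained proof, based on a maximum principle for minimizers and a compactness argument. It uses neither Lyapunov exponents nor invariant manifolds, and it removes the moment condition and the density bound imposed on the kicks.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long time behavior of the equation
\begin{equation}\label{eq:HJ}
\partial_t\psi+\frac12|\nabla\psi+b|^2+F^\omega(x,t)=0,\qquad x\in\T^d=\R^d/\Z^d .
\end{equation}
Here $b\in\R^d$ is fixed, and the potential
\[
F^\omega(x,t)=\sum_{j\in\Z}F_j^\omega(x)\,\delta(t-j)
\]
consists of independent, identically distributed kicks. The field $u=\nabla\psi+b$ solves the forced inviscid Burgers equation with mean velocity $b$. We write $K_{m,n}\varphi$ for the viscosity solution at time $n$ with data $\varphi$ at time $m$. Solutions are compared modulo constants, in the semi-norm
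\[
\|f\|_*=\min_{C\in\R}\max_{\T^d}|f-C|=\tfrac12\osc f,\qquad \osc f=\max f-\min f .
\]

For $d=1$ and white noise forcing, the theory is due to E, Khanin, Mazel and Sinai \cite{EKMS}; see \cite{BK,Bor} for later one-dimensional results which include kicks. In any dimension, Iturriaga and Khanin \cite{IK} showed that there is a unique stationary solution $\psi^-_\omega$, which attracts all other solutions. Khanin and Zhang \cite{KZ} proved that the global minimizer of the action is non-uniformly hyperbolic. Building on both papers, Iturriaga, Khanin and Zhang \cite{IKZ} obtained the following rate of convergence, of which we give a new proof.

\begin{main}
Under the hypotheses of Theorem~\ref{thm:main}, there is a non-random $\lambda>0$ such that, almost surely, for all large $N$,
\[
\sup_{\varphi\in C(\T^d)}\|K_{-N,0}\varphi-\psi^-_\omega(\cdot,0)\|_*\le e^{-\lambda N}.
\]
\end{main}

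The proof in \cite{IKZ} starts from the Lyapunov exponents and invariant manifolds of \cite{KZ}. These control minimizers only in random neighborhoods of the global minimizer. The neighborhoods must therefore be tempered, and the estimates are then improved repeatedly, alternating between the two directions of time. We work with the action instead, in three steps.

\begin{itemize}
\item \emph{(Step 1)} Displacing the global minimizer $z$ by a distance $r$ at time $j$ costs at least $a_jr^2$, where $a_j>0$ is a stationary sequence. This yields a maximum principle: along any minimizer $y$, the quantity $a_j\|y_j-z_j\|^2$ is controlled by the distances to $z$ at the two ends. The constants depend only on the kicks at the ends.
\item \emph{(Step 2)} There is a set of good times, of positive density, at which every minimizer is much closer to $z$ than it is at some nearby time. Otherwise, rescaling $y-z$ would produce a Jacobi field which contradicts Step 1.
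\item \emph{(Step 3)} Take nested intervals whose ends are good times. By Steps 1 and 2, the maximum of $a_j\|y_j-z_j\|^2$ is halved in passing from each interval to the next smaller one.
\end{itemize}
Nothing is lost between good times, so no estimate on the size of $a_j$ is needed. This is why tempering and moment conditions play no role. Beyond elementary analysis, we use only Poincar\'e recurrence, Birkhoff's ergodic theorem and Alexandrov's theorem on convex functions.

Several ingredients are known, and we reprove them in the form we need. Convergence without a rate (Proposition~\ref{prop:qual}) is from \cite{IK}, as is the idea of varying one kick while freezing the others. The quadratic lower bound in Step 1 is a soft version of a result in \cite{KZ}, where a quantitative form of Alexandrov's theorem is used. The passage from close minimizers to close solutions appears in \cite{IS,Bor,IKZ}, and good times of another kind are used in \cite{IKZ}. Step 2 is modeled on the classical link between hyperbolicity and the absence of bounded Jacobi fields (see \cite{Ebe}, and \cite{Arn} for twist maps). Proving one step of decay by compactness and then iterating is a standard device in elliptic regularity. Our contribution is the combination of Lemma~\ref{lem:max} and Proposition~\ref{prop:good}, which replaces the hyperbolic theory in both \cite{KZ} and \cite{IKZ}.

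Section~\ref{sec:statement} contains the hypotheses and the theorem. Section~\ref{sec:solutions} relates solutions to minimizers, and Section~\ref{sec:global} carries out Step 1. In Section~\ref{sec:reduce} we state Step 2 as Proposition~\ref{prop:good} and deduce the theorem from it. That proposition is proved in Section~\ref{sec:jacobi}.

\section{Statement of the main result}\label{sec:statement}

We write $|\cdot|$ for the Euclidean norm. For $x\in\T^d$, let $\|x\|\le\sqrt d/2$ be the length of a shortest representative of $x$ in $\R^d$. All times are integers. A \emph{path} on $[m,n]$, $m<n$, is a sequence $y=(y_j)_{j=m}^n$ in $\T^d$, and its action is
\[
\bA_{m,n}(y)=\sum_{j=m}^{n-1}\Big(\frac12\|y_{j+1}-y_j-b\|^2-F_j^\omega(y_j)\Big).
\]
Let $A_{m,n}(p,q)$ be the least action of a path with $y_m=p$ and $y_n=q$. A path attaining it is a \emph{minimizer}. Restrictions and pointwise limits of minimizers are minimizers. A path on $\Z$ is a \emph{global minimizer} if all its finite restrictions are minimizers. The Lax-Oleinik operator is
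\[
K_{m,n}\varphi(q)=\min_{p\in\T^d}\{\varphi(p)+A_{m,n}(p,q)\}.
\]
Minimizing curves of the Lagrangian of \eqref{eq:HJ} are linear between kicks. So this is the usual solution operator, up to the constant $(n-m)|b|^2/2$, which $\|\cdot\|_*$ does not see. The operators are monotone, commute with the addition of constants, and satisfy $K_{k,n}K_{m,k}=K_{m,n}$. A \emph{stationary solution} is a sequence $\psi(\cdot,n)\in C(\T^d)$, $n\in\Z$, with $K_{m,n}\psi(\cdot,m)=\psi(\cdot,n)$ for all $m<n$.

Let $P$ be the law of one kick. We number the assumptions as in \cite{IKZ}.
\begin{itemize}
\item[] \emph{Assumption 1.} Each $y\in\T^d$ admits $G_y\in\supp P$ and $\delta>0$ with $G_y(y)-G_y(x)\ge\delta\|x-y\|^2$ for all $x$.
\item[] \emph{Assumption 2.} The zero function lies in $\supp P$.
\item[] \emph{Assumption 3.} Some $G\in\supp P$ attains its maximum at only one point.
\item[] \emph{Assumption 4.} We have $F_j^\omega=\xi_j\cdot\bF$, where $\bF:\T^d\to\R^M$ is a non-random $C^2$ map, and the vectors $\xi_j\in\R^M$ are i.i.d.\ with an absolutely continuous law.
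\end{itemize}
We take $\omega=(\xi_j)_{j\in\Z}$, with the product measure $\bP$ and the ergodic shift $\theta$.

\begin{theorem}\label{thm:main}
Let Assumption 4 hold, with $\bF$ an embedding. Suppose that either
\begin{enumerate}
\item Assumption 1 or 2 holds, and $b\in\R^d$ is arbitrary; or
\item Assumption 3 holds, and $b=0$.
\end{enumerate}
Then almost surely there is a stationary solution $\psi^-_\omega$, unique up to a constant. Moreover, there is a non-random $\lambda>0$ such that, almost surely, for each $n\in\Z$ and all $N$ larger than some $N_0(n,\omega)$,
\[
\sup_{\varphi\in C(\T^d)}\|K_{n-N,n}\varphi-\psi^-_\omega(\cdot,n)\|_*\le e^{-\lambda N}.
\]
\end{theorem}

This is Theorem 1 of \cite{IKZ}, without the further requirements of their Assumption 5, namely a finite mean for $|\xi_j|$ and a bound on the density of $\xi_j$. The hypotheses of Theorem~\ref{thm:main} are in force in all later sections.

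\begin{remark}
The embedding hypothesis is not repeated in part (2) of the statement in \cite{IKZ}. It is used in the proof there, and it cannot be omitted. Indeed, let $d=M=1$, $b=0$, $\bF(x)=-\sin^4\pi x$, and let $\xi_j$ be uniform on $[1,2]$. Then Assumptions 3, 4 and 5 hold. For $\varphi=0$ and $\tilde\varphi=\frac12\|\cdot\|^2$, both solutions vanish at $x=0$. The constant path and the Cauchy-Schwarz inequality give, respectively,
\[
K_{-N,0}\varphi(x)\le2\pi^4N\|x\|^4,\qquad K_{-N,0}\tilde\varphi(x)\ge\frac{\|x\|^2}{2(N+1)} .
\]
At $x=1/(100N)$ the two solutions therefore differ by at least $10^{-5}N^{-3}$.
\end{remark}

\section{Viscosity solutions and minimizers}\label{sec:solutions}

The dependence of a solution on its initial data is measured by
\[
\Delta_{m,n}=\max_{p,p',q,q'}\big\{A_{m,n}(p,q')+A_{m,n}(p',q)-A_{m,n}(p,q)-A_{m,n}(p',q')\big\}.
\]
This is the largest oscillation of a function $A_{m,n}(p,\cdot)-A_{m,n}(p',\cdot)$, and also of a function $A_{m,n}(\cdot,q)-A_{m,n}(\cdot,q')$. Note that a common bound on the oscillations of a family of functions passes to their pointwise minimum and maximum.

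\begin{lemma}\label{lem:Delta}
The following hold for any sequence of kicks.
\begin{enumerate}
\item $\osc(K_{m,n}\varphi-K_{m,n}\tilde\varphi)\le\Delta_{m,n}$ for all $\varphi,\tilde\varphi\in C(\T^d)$.
\item $\Delta_{m,n}\le\Delta_{s,t}$ whenever $m\le s<t\le n$.
\item If any two minimizers $x,y$ on $[m,n]$ satisfy $\|x_j-y_j\|\le r$ for some $m\le j<n$, then $\Delta_{m,n}\le\sqrt d\,r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from
\[
K_{m,n}\varphi-K_{m,n}\tilde\varphi=\min_p\max_{p'}\{A_{m,n}(p,\cdot)-A_{m,n}(p',\cdot)+\varphi(p)-\tilde\varphi(p')\}.
\]
Next, let $p,p',q,q'$ attain $\Delta_{m,n}$. Take minimizers $x$ from $p$ to $q$ and $y$ from $p'$ to $q'$. We can join $p$ to $q'$ by following $x$ until time $s$, passing optimally to $y_t$, and then following $y$. Joining $p'$ to $q$ in the same way, we get
\[
\Delta_{m,n}\le A_{s,t}(x_s,y_t)+A_{s,t}(y_s,x_t)-A_{s,t}(x_s,x_t)-A_{s,t}(y_s,y_t).
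\]
This proves (2). When $[s,t]=[j,j+1]$, the potentials cancel on the right side. Since $\frac12\|\cdot\|^2$ is $\frac{\sqrt d}2$-Lipschitz, we obtain (3).
\end{proof}

The next statement is essentially contained in \cite{IK}. It is the only place where Assumptions 1--3 are used.

\begin{proposition}\label{prop:qual}
Almost surely, $\Delta_{-n,0}\to0$ and $\Delta_{0,n}\to0$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Given $\epsilon>0$, it suffices to find $n$ and kicks $G_0,\dots,G_{n-1}\in\supp P$ for which $\Delta_{0,n}<\epsilon$. Indeed, $\Delta_{0,n}$ is continuous in the kicks, so then $\bP(\Delta_{0,n}<\epsilon)>0$. By independence, almost surely $\Delta_{kn,(k+1)n}<\epsilon$ for some $k\ge0$ and for some $k<0$, and Lemma~\ref{lem:Delta}(2) applies.

Under Assumption 2, take $G_j=0$. Paths of constant velocity show that $0\le A_{0,n}\le d/(8n)$, so $\Delta_{0,n}\le d/(4n)$.

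In the other two cases, put $r=\epsilon/(3\sqrt d)$. We first find points $p_j=p+jb$, kicks $G_j\in\supp P$ maximal at $p_j$, and $\eta>0$, such that for infinitely many $j\ge1$,
\begin{equation}\label{eq:well}
G_j(p_j)-G_j(x)\ge\eta\quad\text{whenever }\|x-p_j\|\ge r .
\end{equation}
Under Assumption 3 with $b=0$, take $G_j=G$, and let $p$ be its maximum point. Under Assumption 1, let $Y_k$ be the set of $y$ for which that assumption holds with $\delta=1/k$ and $\max|G_y|\le k$. These sets cover $\T^d$. They are closed, because $\supp P$ is a closed subset of a finite-dimensional space. So some $Y_k$ has positive Lebesgue measure, and Poincar\'e recurrence gives $p$ with $p+jb\in Y_k$ for infinitely many $j\geq 1$. Take $G_j=G_{p_j}$, with $\delta=1/k$ at these times, and $\eta=r^2/k$.

Now let $x$ be a minimizer on $[0,n]$. Comparison with $(x_0,p_1,\dots,p_{n-1},x_n)$ gives
\[
\sum_{0<j<n}\big(G_j(p_j)-G_j(x_j)\big)\le d/4 .
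\]
Thus $\|x_j-p_j\|\ge r$ for at most $d/(4\eta)$ of the times $0<j<n$ satisfying \eqref{eq:well}. For large $n$, any two minimizers are therefore within $2r$ at one of these times. Lemma~\ref{lem:Delta}(3) gives $\Delta_{0,n}<\epsilon$.
\end{proof}

By stationarity, almost surely $\Delta_{m,n}\to0$ as $m\to-\infty$, for every $n$. By Lemma~\ref{lem:Delta}(1), the functions $K_{m,n}0$ then converge uniformly modulo constants. The operators are continuous and commute with constants, so one normalization serves for all $n$: the limit
\[
\psi^-_\omega(\cdot,n)=\lim_{m\to-\infty}\big(K_{m,n}0-(K_{m,0}0)(0)\big)
\]
exists and is a stationary solution. Lemma~\ref{lem:Delta}(1) also shows that it is unique up to a constant, and that
\begin{equation}\label{eq:reduction}
\sup_{\varphi\in C(\T^d)}\|K_{m,n}\varphi-\psi^-_\omega(\cdot,n)\|_*\le\tfrac12\Delta_{m,n}.
\end{equation}

\section{Properties of the global minimizer}\label{sec:global}

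\subsection{Non-degeneracy}

Alexandrov's theorem \cite[\S6.4]{EG} states that a convex function $\R^M\to\R$ has a second order Taylor expansion at Lebesgue almost every point.

\begin{lemma}\label{lem:alex}
Let $V\in C(\T^d)$. For Lebesgue almost every $\xi\in\R^M$, there are $z\in\T^d$ and $a>0$ such that $W=V-\xi\cdot\bF$ satisfies
\[
W(x)-W(z)\ge a\|x-z\|^2,\qquad x\in\T^d .
\]
\end{lemma}

\begin{proof}
The function $g(\xi)=\max_x\{\xi\cdot\bF(x)-V(x)\}$ is convex and Lipschitz. Let $\xi$ be a point where it has a second order expansion, and let $z$ attain the maximum. Since $g(\xi+\eta)\ge g(\xi)+\eta\cdot\bF(z)$, we have $\nabla g(\xi)=\bF(z)$. Hence, for some $C>0$,
\[
(\xi+\eta)\cdot\bF(x)-V(x)\le g(\xi+\eta)\le g(\xi)+\eta\cdot\bF(z)+C|\eta|^2 .
\]
This holds for small $\eta$ by the expansion. After enlarging $C$ it holds for all $\eta$, since $g$ is Lipschitz. Choosing $\eta=(\bF(x)-\bF(z))/(2C)$ and using $g(\xi)=-W(z)$, we get
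\[
W(x)-W(z)\ge\frac{|\bF(x)-\bF(z)|^2}{4C}.
\]
Finally, an embedding of $\T^d$ is bi-Lipschitz.
\end{proof}

\begin{proposition}\label{prop:global}
There are random variables $z_0\in\T^d$ and $a_0\in(0,1]$ such that, with $z_j=z_0\circ\theta^j$ and $a_j=a_0\circ\theta^j$, the following hold almost surely.
\begin{enumerate}
\item If $y^n$ is a minimizer on $[-n,n]$ for each $n$, then $y^n_j\to z_j$ for every $j$. In particular, $z=(z_j)$ is a global minimizer.
\item Let $y$ be a path on $\Z$ which differs from $z$ at finitely many times. Its excess action $\cE(y)=\bA_{-n,n}(y)-\bA_{-n,n}(z)$, with $n$ large, satisfies
\begin{equation}\label{eq:lower}
\cE(y)\ge a_j\|y_j-z_j\|^2,\qquad j\in\Z .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The extra cost of passing through $x$ at time $0$, on the way from $p$ to $q$, is
\[
Q^n_{p,q}(x)=A_{-n,0}(p,x)+A_{0,n}(x,q)-A_{-n,n}(p,q).
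\]
This function has minimum $0$. Let $k>n$. Then $A_{-k,0}(p',\cdot)$ is a minimum of functions $A_{-n,0}(p'',\cdot)+\mathrm{const}$, so its difference with $A_{-n,0}(p,\cdot)$ has oscillation at most $\Delta_{-n,0}$. Arguing likewise for positive times, we find
\[
\osc(Q^k_{p',q'}-Q^n_{p,q})\le\epsilon_n:=\Delta_{-n,0}+\Delta_{0,n}.
\]
The two functions have the same minimum, so $|Q^k_{p',q'}-Q^n_{p,q}|\le\epsilon_n$. By Proposition~\ref{prop:qual}, almost surely $\epsilon_n\to0$. Thus there is $Q\in C(\T^d)$ with $\min Q=0$ and
\begin{equation}\label{eq:Q}
|Q^n_{p,q}(x)-Q(x)|\le\epsilon_n\qquad\text{for all }n,p,q,x .
\end{equation}

The vector $\xi_0$ enters $A_{-n,0}(p,x)+A_{0,n}(x,q)$ only through the term $-\xi_0\cdot\bF(x)$. Hence $Q=V-\xi_0\cdot\bF+\mathrm{const}$, where $V$, normalized by $V(0)=0$, depends only on $(\xi_j)_{j\ne0}$. Let $a_0$ be the largest number in $[0,1]$ such that, for some $z_0$,
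\[
Q(x)\ge a_0\|x-z_0\|^2,\qquad x\in\T^d .
\]
It is an upper semi-continuous function of $Q$, hence measurable. Since $\xi_0$ has a density and is independent of $V$, Lemma~\ref{lem:alex} and Fubini's theorem give $a_0>0$ almost surely. Then $z_0$ is the unique zero of $Q$, and is measurable as well.

A minimizer $y$ on $[-n,n]$ has $Q^n_{y_{-n},y_n}(y_0)=0$, so $a_0\|y_0-z_0\|^2\le\epsilon_n$ by \eqref{eq:Q}. Shifting time gives (1). For $y$ as in (2) and large $n$, the minimality of $z$ gives $\cE(y)\ge Q^n_{z_{-n},z_n}(y_0)$. Letting $n\to\infty$ proves \eqref{eq:lower} for $j=0$, and shifting time proves it for all $j$.
\end{proof}

\subsection{A maximum principle}

We complement \eqref{eq:lower} with an upper bound.

\begin{lemma}\label{lem:expand}
A minimizer $y$ on $[m,n]$ satisfies
\begin{equation}\label{eq:EL}
y_{j+1}-2y_j+y_{j-1}+\nabla F_j^\omega(y_j)=0\pmod{\Z^d},\qquad m<j<n .
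\end{equation}
Moreover, for any vectors $h_j\in\R^d$ with $h_m=h_n=0$,
\begin{equation}\label{eq:upper}
\bA_{m,n}(y+h)-\bA_{m,n}(y)\le\sum_{j=m}^{n-1}\Big(\frac12|h_{j+1}-h_j|^2-R_j\Big),
\end{equation}
where $R_j=F_j^\omega(y_j+h_j)-F_j^\omega(y_j)-\nabla F_j^\omega(y_j)\cdot h_j$.
\end{lemma}

\begin{proof}
Let $v_j\in\R^d$ be a shortest representative of $y_{j+1}-y_j-b$. The $j$-th kinetic term of $y+h$ is at most $\frac12|v_j+h_{j+1}-h_j|^2$. Writing $S(h)$ for the right side of \eqref{eq:upper}, we obtain
\[
0\le\bA_{m,n}(y+h)-\bA_{m,n}(y)\le S(h)+\sum_{m<j<n}\big(v_{j-1}-v_j-\nabla F_j^\omega(y_j)\big)\cdot h_j .
\]
Since $S(h)=O(|h|^2)$, the linear term must vanish. Both claims follow.
\end{proof}

Define the stationary sequence $\kappa_j=2+\frac12\max_x|D^2F_j^\omega(x)|$, using the operator norm.

\begin{lemma}\label{lem:max}
Almost surely, every minimizer $y$ on every interval $[s,t]$ satisfies
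\[
\max_{s\le j\le t}a_j\|y_j-z_j\|^2\le\kappa_s\|y_s-z_s\|^2+\kappa_t\|y_t-z_t\|^2 .
\]
\end{lemma}

\begin{proof}
Extend $y$ by $z$ outside $[s,t]$. For $j\in\{s,t\}$, let $h_j$ be a shortest representative of $y_j-z_j$, and let $h_j=0$ for all other $j$. The paths $y$ and $z+h$ differ only strictly between $s$ and $t$, where $y$ minimizes. Together with \eqref{eq:upper} for the minimizer $z$, this gives
\[
\cE(y)\le\cE(z+h)\le\kappa_s|h_s|^2+\kappa_t|h_t|^2 .
\]
Now use \eqref{eq:lower}.
\end{proof}

\section{Reducing to the existence of good times}\label{sec:reduce}

\begin{definition}
Let $L\ge1$ be an integer. A time $t$ is $L$-good if every minimizer $y$ on $[t-L,t+L]$ satisfies
\begin{equation}\label{eq:good}
\kappa_t\|y_t-z_t\|^2\le\frac14\max_{|j-t|\le L}a_j\|y_j-z_j\|^2 .
\end{equation}
\end{definition}

This is a Borel condition on $(\xi_j,z_j,a_j)_{|j-t|\le L}$, since the set where it fails is the projection of a $\sigma$-compact set.

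\begin{proposition}\label{prop:good}
Almost surely, the time $0$ is $L$-good for some $L=L(\omega)$.
\end{proposition}

We postpone the proof to Section~\ref{sec:jacobi}, and first derive the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By stationarity we may take $n=0$. Fix a non-random $L$ such that $\sigma=\bP(0\text{ is $L$-good})>0$, and put $k=\lfloor\sigma N/(3L)\rfloor$. By the ergodic theorem, almost surely, for all large $N$ the interval $[-N,0]$ contains at least $(2k+1)L$ good times. Keeping every $L$-th one, we get good times
\[
-N\le t_{-k}<\dots<t_0<\dots<t_k\le0,\qquad t_{i+1}-t_i\ge L .
\]

Let $y$ be any minimizer on $[-N,0]$, and set
\[
B_i=\max_{t_{-i}\le j\le t_i}a_j\|y_j-z_j\|^2,\qquad 1\le i\le k .
\]
For $i<k$, apply Lemma~\ref{lem:max} on $[t_{-i},t_i]$, and then \eqref{eq:good} at both ends. This gives
\[
B_i\le\tfrac14B_{i+1}+\tfrac14B_{i+1}=\tfrac12B_{i+1}.
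\]
We have $B_k\le d/4$ and $\kappa_{t_0}\ge2$. So \eqref{eq:good} at $t_0$ yields
\[
\|y_{t_0}-z_{t_0}\|^2\le\tfrac18B_1\le\tfrac d{16}\,2^{-k}.
\]
The time $t_0$ does not depend on $y$. Hence $\Delta_{-N,0}\le\frac d2\,2^{-k/2}$ by Lemma~\ref{lem:Delta}(3). In view of \eqref{eq:reduction}, the theorem holds with any $0<\lambda<\sigma\log2/(6L)$.
\end{proof}

\section{Estimates from the second variation}\label{sec:jacobi}

Let $H_j=D^2F_j^\omega(z_j)$. A \emph{Jacobi field} along $z$ is a sequence $(J_j)_{j\in\Z}$ in $\R^d$ with
\begin{equation}\label{eq:jacobi}
J_{j+1}-2J_j+J_{j-1}+H_jJ_j=0 .
\end{equation}

\begin{lemma}\label{lem:jacobi}
Almost surely, every Jacobi field with $\sup_ja_j|J_j|^2<\infty$ has $J_0=0$.
\end{lemma}

\begin{proof}
Let $h:\Z\to\R^d$ have finite support. Apply \eqref{eq:lower} and \eqref{eq:upper} to $z+\tau h$, divide by $\tau^2$, and let $\tau\to0$. The result is
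\[
2a_0|h_0|^2\le\sum_j\big(|h_{j+1}-h_j|^2-H_jh_j\cdot h_j\big).
\]
Take $h_j=\chi_jJ_j$, where $\chi:\Z\to\R$ has finite support and $\chi_0=1$. By \eqref{eq:jacobi}, we have $-H_jh_j\cdot h_j=\chi_j^2J_j\cdot(J_{j+1}-2J_j+J_{j-1})$. The terms $\chi_j^2|J_j|^2$ cancel in the sum, which leaves
\begin{equation}\label{eq:cutoff}
2a_0|J_0|^2\le\sum_j(\chi_{j+1}-\chi_j)^2\,J_j\cdot J_{j+1}.
\end{equation}

Choose $\alpha>0$ with $\bP(\min(a_0,a_1)\ge\alpha)>0$. By ergodicity, almost surely the set $T=\{j:\min(a_j,a_{j+1})\ge\alpha\}$ is unbounded in both directions. With $C=\sup_ja_j|J_j|^2$, we have $J_j\cdot J_{j+1}\le C/\alpha$ for $j\in T$.

Given $k\ge1$, let $\chi_{j+1}-\chi_j$ equal $1/k$ at $k$ negative elements of $T$, equal $-1/k$ at $k$ positive elements of $T$, and vanish otherwise. With $\chi_0=1$, this $\chi$ has finite support. Then \eqref{eq:cutoff} gives $a_0|J_0|^2\le C/(\alpha k)$. Since $k$ is arbitrary, $J_0=0$.
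\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:good}]
Fix $\omega$ for which the conclusions of Proposition~\ref{prop:global} and Lemma~\ref{lem:jacobi} hold, and suppose that $0$ is not $n$-good for any $n$. For each $n$, choose a minimizer $y^n$ on $[-n,n]$ violating \eqref{eq:good}. Let $w^n_j\in\R^d$ be a shortest representative of $y^n_j-z_j$. Then
\[
a_j|w^n_j|^2<4\kappa_0|w^n_0|^2,\qquad|j|\le n .
\]
In particular $w^n_0\ne0$. Along a diagonal subsequence, $w^n_j/|w^n_0|$ converges for every $j$ to a vector $J_j$, with
\[
|J_0|=1,\qquad\sup_ja_j|J_j|^2\le4\kappa_0 .
\]

Fix $j$, and let $n>|j|$. Subtracting the equations \eqref{eq:EL} for $y^n$ and $z$, we get
\[
w^n_{j+1}-2w^n_j+w^n_{j-1}+\nabla F_j^\omega(z_j+w^n_j)-\nabla F_j^\omega(z_j)\in\Z^d .
\]
By Proposition~\ref{prop:global}(1), $w^n_i\to0$ for every $i$. So this integer vector tends to zero, and hence vanishes for large $n$. Dividing by $|w^n_0|$ and passing to the limit gives \eqref{eq:jacobi}. Thus $J$ is a Jacobi field, which contradicts Lemma~\ref{lem:jacobi}.
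\end{proof}

\end{document}
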